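\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}}
\newcommand{\st}[1]{\medskip{\bf #1}\hspace{0.3cm}}
\newcommand{\pf}{{\it Proof.}\hspace{0.3cm}}
\newcommand{\eop}{\hfill$\Box$}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ph}{\varphi}
\newcommand{\ty}[1]{\mathsf{#1}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\begin{center}
{\bf\Large Commutative Polarizations of\\[4pt] Nilpotent Root Subalgebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sect{INTRODUCTION}

Let $N$ be a finite-dimensional Lie algebra of index $i(N)$ over an algebraically closed field $k$ of characteristic zero. A commutative subalgebra of $N$ has dimension at most $\frac12(\dim N+i(N))$, and it is called a commutative polarization (CP) when it attains this bound. Elashvili and Ooms [EO, Theorem 6.2] found a CP-ideal in the nilradical of every parabolic subalgebra of a simple Lie algebra $L$ of type $\ty A$ or $\ty C$, and deduced a formula for its index. Panyushev [P1] later determined, in all types, which nilradicals have a CP.

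Here we solve the same problem for a much larger class. Fix a Borel subalgebra $B$ of $L$, with positive roots $\Delta^+$. Let $S\subset\Delta^+$ be closed, i.e.\ every root which is a sum of two elements of $S$ lies in $S$. We call
\[
N=N_S=\bigoplus_{\al\in S}L_\al
\]
a {\it root subalgebra}. Examples are the nilradicals, all ideals of $B$ contained in $[B,B]$, the algebras given by inversion sets of Weyl group elements, and the nilpotent Lie poset algebras.

If $N$ has a CP, then its Frobenius semiradical $F(N)$, the sum of the stabilizers of the regular linear forms, is commutative [O]. The converse fails in general. We show that it holds here apart from four explicit exceptions. Simple roots are numbered as in [B], and a root is written as the string of its coefficients.

\st{MAIN THEOREM} Let $N=N_S$ be either an arbitrary root subalgebra of a classical simple Lie algebra $L$, or a root subalgebra of an exceptional $L$ which is an ideal of $B$. These statements are equivalent:
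\begin{itemize}
\item[(1)] $N$ has a CP.
\item[(2)] $N$ has a CP-ideal spanned by root vectors.
\item[(3)] $F(N)$ is commutative, and none of the following occurs:

\begin{tabular}{ll}
type $\ty B_n$: & $S$ contains at least three short roots;\\
type $\ty F_4$: & $0121\in S$;\\
type $\ty E_7$: & $\al_5+\al_6\in S$ and $\al_6+\al_7\notin S$;\\
type $\ty E_8$: & $11232210\in S$.
\end{tabular}
\end{itemize}

This combines Lemma 1.1 with Theorems 3.1 and 4.3. Each exception does occur with $F(N)$ commutative (Examples 3.4 and 4.4).

The criterion can be read off from $S$. In types $\ty B$ and $\ty D$ we attach to $S$ a poset and a graph, and single out certain sets of vertices, the odd blocks. Let $c$ be their number and $z$ the number of short roots in $S$ (so $z=0$ in type $\ty D$). Let $p_j$, resp.\ $q_j$, count the roots of $S$ whose $j$-th coordinate is positive, resp.\ negative. Then
\[
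i(N)=\dim N-2\sum_j\min(p_j,q_j)+2c-2\lfloor z/2\rfloor
\]
(Theorem 2.3). Moreover, $N$ has a CP exactly when $z\le2$ and every odd block is a tree whose base is a single vertex; in that case we write one down (Theorem 3.1). For an ideal of $B$, in any type, $i(N)$ and $F(N)$ are given by the Kostant cascade (Proposition 4.1).

Part of this was known. For nilradicals, the index is due to Joseph [J], the classification to Panyushev [P1], and a description of $F(N)$ to Panyushev [P2]. The index of an arbitrary root subalgebra was computed in type $\ty A$ by Coll, Mayers and Russoniello [CMR], and very recently in type $\ty C$ by Coll [C]. The proof in [C, 2.1] also produces a commutative ideal of the required dimension, so in types $\ty A$ and $\ty C$ we only offer another proof. In types $\ty B$ and $\ty D$, the index formulas for Lie poset algebras that we know of are confined to posets of height one, with the diagonal included [MR]. What is new is the index formula and the classification for all closed sets in types $\ty B$ and $\ty D$, and the classification for all ideals in the exceptional types. Root subalgebras of exceptional Lie algebras which are not ideals of a Borel subalgebra are not treated.

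\sect{1. PRELIMINARIES}

For $f\in N^*$ put $B_f(x,y)=f([x,y])$. The orthogonal of a subspace $W$ for $B_f$ is denoted by $W^f$, and $N(f)=N^f$. Thus $i(N)=\min_f\dim N(f)$. The forms attaining this minimum are called regular, and $F(N)$ is the sum of the $N(f)$ with $f$ regular.

Every automorphism of $N$ preserves $F(N)$. Let $T$ be the maximal torus of the adjoint group of $L$ that defines the roots. If $N=N_S$, then $F(N)$ is $T$-stable. So {\it a root vector belongs to $F(N)$ as soon as it occurs with nonzero coefficient in an element of $N(f)$, $f$ regular.}

\st{LEMMA 1.1} (cf.\ [EO, Remark 1.5 and Theorem 4.1]) Suppose that $N=N_S$ has a CP. Then $F(N)$ is commutative and $N$ has a CP-ideal spanned by root vectors. If $N$ is an ideal of $B$, this CP-ideal can be chosen to be an ideal of $B$.

\pf For regular $f$, a CP is a maximal isotropic subspace for $B_f$, so it contains $N(f)$. Hence it contains $F(N)$. For the rest we use the fixed point argument of [EO]. The CP's form a closed subset of a Grassmannian. By Borel's theorem, a connected solvable algebraic group acting on $N$ by automorphisms fixes one of them. Apply this to $T\exp({\rm ad}\,N)$, respectively to the Borel subgroup. \eop

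The next lemma is the linear algebra behind Ra\"\i s' formula for semi-direct products [R].

\st{LEMMA 1.2} If $W$ is a commutative subalgebra of $N$ and $f\in N^*$, then $(W^f)^f=W+N(f)$ and
\[
\rank B_f=2\,{\rm codim}\,W^f+\rank\,(B_f|_{W^f}).
\]

\pf The first equality holds for any alternating form. Since $W\subset W^f$, the radical of $B_f|_{W^f}$ is $W+N(f)$. Its dimension is $\dim N(f)+{\rm codim}\,W^f$, and the formula follows. \eop

\sect{2. THE INDEX OF ROOT SUBALGEBRAS OF\\ CLASSICAL LIE ALGEBRAS}

Let $L$ be of type $\ty B_n$, $\ty C_n$ or $\ty D_n$, and let $I=\{1,\dots,n\}$. The roots are $\pm\e_i\pm\e_j$ ($i\ne j$), together with $\pm\e_i$ in type $\ty B_n$ and $\pm2\e_i$ in type $\ty C_n$. Type $\ty A_{n-1}$ is included by regarding it as the closed subsystem $\{\e_i-\e_j\}$ of $\ty C_n$. In sections 2 and 3 we only use that $S$ is closed and $S\cap(-S)=\emptyset$.

\st{LEMMA 2.1} Put $\sigma=\sum_{\al\in S}\al$. Then $(\sigma,\beta)>0$ for all $\beta\in S$.

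\pf Divide the roots other than $\pm\beta$ into $\beta$-strings. Along a string the numbers $(\al,\beta^\vee)$ are $-p,-p+2,\dots,p$. Since $S$ is closed, it meets the string in a terminal segment, and the sum over such a segment is nonnegative. Finally $\beta$ itself contributes a positive term. \eop

Sign changes and permutations of the $\e_i$ are induced by automorphisms of $L$. So from now on {\it we assume that all coordinates of $\sigma$ are nonnegative}. By Lemma 2.1, $S$ then contains no root $-\e_i-\e_j$, $-\e_i$ or $-2\e_i$. For distinct $i,j\in I$ write
\[
i\prec j\ \text{ if }\ \e_i-\e_j\in S,\qquad\quad i\sim j\ \text{ if }\ \e_i+\e_j\in S.
\]
Then $\prec$ is a strict partial order, and $\sim$ defines a simple graph $\Gamma$ on $I$. Since $S$ is closed,
\begin{equation}
i\preceq j,\quad j\sim l,\quad i\neq l\qquad\Longrightarrow\qquad i\sim l. \label{cl}
\end{equation}
Put
\[
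D_j=\{i\mid i\prec j\},\quad d_j=|D_j|,\qquad Z=\{i\mid\e_i\in S\},\quad z=|Z|.
\]
The sets $D_j$ and $Z$ are lower sets for $\prec$, and $Z$ is a clique of $\Gamma$. Outside type $\ty B$ we have $Z=\emptyset$. Note that $i\prec j$ implies $d_i<d_j$.

\st{DEFINITION 2.2} Let $j\in I$ and $D=D_j$. Delete the vertices of $D$ from $\Gamma$, and let $C$ be the connected component of $j$ in the remaining graph. If $D\subset D_l$ for every $l\in C$, we call $C$ a {\it block} with {\it base} $D$. The base is determined by the block, as $D=\bigcap_{l\in C}D_l$. A block is {\it odd} if $L$ is of type $\ty B$ or $\ty D$ and $|D|$ is odd. We denote the number of odd blocks by $c$; thus $c=0$ in types $\ty A$ and $\ty C$.

\st{THEOREM 2.3} For every root subalgebra $N$ of a classical simple Lie algebra,
\[
i(N)=\dim N-2\sum_{j\in I}d_j+2c-2\lfloor z/2\rfloor .
\]

\st{REMARK 2.4} The next proof shows that $j$ has at least $d_j$ neighbours. Hence $d_j=\min(p_j,q_j)$ in the notation of the introduction. In types $\ty A$ and $\ty C$ the theorem is equivalent to the formulas for nilpotent Lie poset algebras in [CMR] and [C]. Our choice of signs plays the role of the cut of the poset made in [C, 2.1].

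We first find a numbering of the vertices which makes the equations of the generic stabilizer triangular. For a given numbering put
\[
M_j=\{l\mid l<j,\ l\sim j\}.
\]

\st{LEMMA 2.5} The vertices can be numbered so that:
\begin{itemize}
\item[(a)] $i\prec j$ implies $i<j$;
\item[(b)] $|M_j|\ge d_j$ for all $j$;
\item[(c)] $M_j=D_j$ if and only if $j$ is the smallest vertex of a block. This block is then unique, and its base is $D_j$.
\end{itemize}
Furthermore:
\begin{itemize}
\item[(d)] the base of a block $C$ is a clique, and each of its vertices is adjacent to every vertex of $C$.
\end{itemize}

\pf Number the vertices one at a time. At each step the candidates are the unnumbered vertices $l$ with $d_l$ minimal. If possible, choose a candidate $l$ having an already numbered neighbour outside $D_l$; otherwise choose any candidate. Then $d_1\le\dots\le d_n$, which gives (a).

(b) We first show that $\deg j\ge d_j$. Suppose that $j$ is maximal for $\prec$. If $\e_j$ or $2\e_j$ is in $S$, then $j$ is adjacent to all of $D_j$, because $S$ is closed. If not, $\deg j-d_j$ is the $j$-th coordinate of $\sigma$, which is nonnegative. When $j$ is not maximal, take a maximal $m\succ j$. By (\ref{cl}), $\deg j\ge\deg m-1\ge d_m-1\ge d_j$.

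This proves (b) if all neighbours of $j$ are smaller than $j$. Otherwise let $l$ be the smallest neighbour of $j$ with $l>j$. By (\ref{cl}) and (a), the elements of $D_l\setminus\{j\}$ are neighbours of $j$ smaller than $l$, so they lie in $M_j$. There are at least $d_j$ of them, since $d_l\ge d_j$, with strict inequality if $j\in D_l$.

(c) Let $j$ be the smallest vertex of a block $C$ with base $D$. Some $l\in C$ has $D_l=D$. From $D\subset D_j$ and $d_j\le d_l$ we get $D_j=D$. In particular $j$ determines $C$. All neighbours of $j$ lie in $C\cup D$, so $M_j\subset D$, and (b) gives equality.

Conversely, suppose $M_j=D_j=D$. When $j$ was chosen it had no numbered neighbour outside $D_j$, so no candidate was of the preferred kind. Therefore:
\begin{equation}
\text{if $m\ge j$ and $D_m=D$, then every neighbour of $m$ outside $D$ is $\ge j$.}\label{gr}
\end{equation}
Let $I_0$ be the set of $\prec$-minimal elements of $I\setminus D$. For $m\in I_0$ we have $D_m\subset D$. Call $m\in I_0$ {\it good} if $m\ge j$; then $d_m\ge d_j$ and so $D_m=D$. By (\ref{gr}), a vertex of $I_0$ adjacent to a good vertex is good.

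Let $l\sim l'$ be outside $D$, and let $m,m'\in I_0$ satisfy $m\preceq l$, $m'\preceq l'$. We claim that $m=m'$ or $m\sim m'$. If $m=l'$, then $m'=m$ by minimality. Otherwise $m\sim l'$ by (\ref{cl}), and a second use of (\ref{cl}) proves the claim.

Let $C$ be the component of $j$ in $\Gamma$ with $D$ deleted. The only $m\in I_0$ with $m\preceq j$ is $j$, which is good. Following paths from $j$, we see that $m$ is good whenever $m\in I_0$ and $m\preceq l\in C$. Every $l\in C$ has such an $m$, whence $l\ge m\ge j$ and $D_l\supset D_m=D$. So $C$ is a block with smallest vertex $j$.

(d) Let $D$ be the base and $j$ the smallest vertex of $C$. By (c), $j$ is adjacent to all of $D$, so $D$ is a clique by (\ref{cl}). Any other $l\in C$ has a neighbour $m\in C$. For $i\in D$ we have $i\prec m\sim l$, hence $i\sim l$. \eop

We keep this numbering. Let $V$ have basis $v_1,\dots,v_n$, and let $V_Y=\langle v_i\mid i\in Y\rangle$ for $Y\subset I$. In the usual realization of $L$,
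\[
N=Q\oplus V_Z\oplus W .
\]
Here $Q=\{X\in gl(V)\mid Xv_j\in V_{D_j}\text{ for all }j\}$ carries the roots $\e_i-\e_j$, and $\dim Q=\sum d_j$. In types $\ty B$ and $\ty D$, the space $W\subset\bigwedge^2V$ is spanned by the $v_i\wedge v_j$ with $i\sim j$. In type $\ty C$, the space $W\subset S^2V$ is spanned by the $v_iv_j$ with $\e_i+\e_j\in S$, where $i=j$ is allowed. The algebra $Q$ acts naturally, $[v,w]=v\wedge w$ for $v,w\in V_Z$, and $[V_Z\oplus W,W]=0$. In particular $W$ is a commutative ideal.

Let $\ph$ be a bilinear form on $V$, alternating in types $\ty B,\ty D$ and symmetric in type $\ty C$.

\st{LEMMA 2.6} For $\ph$ in a dense open set, the following holds for all $D,M\subset I$ with $|D|\le|M|$. The matrix $(\ph(v_i,v_l))_{i\in D,\,l\in M}$ has rank $|D|$, unless $\ph$ is alternating and $D=M$ has odd cardinality. In that case the radical of $\ph$ on $V_D$ is spanned by one vector $u_D$. Every $v_i$, $i\in D$, occurs in $u_D$, and $\ph(u_D,v_l)\ne0$ for $l\notin D$.

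\pf For the first claim it is enough to give one form for each pair $(D,M)$. Entries not prescribed below, or by (skew) symmetry, are zero. If $\ph$ is symmetric or $|D\cap M|$ is even, take $\ph$ nondegenerate on $V_{D\cap M}$, and put $\ph(v_i,v_{\pi(i)})=1$ for an injection $\pi:D\setminus M\to M\setminus D$.

In the remaining case with $D\ne M$, pick $a\in D\cap M$ and $b\in M\setminus D$. Take $\ph$ nondegenerate on $V_{(D\cap M)\setminus\{a\}}$, put $\ph(v_a,v_b)=1$, and use an injection $\pi$ as before, with $b$ replaced by $a$ in its target.

If $\ph$ is alternating and $|D|$ is odd, the first claim shows that $\ph$ is nondegenerate on $V_{D\setminus\{i\}}$ for $i\in D$ and on $V_{D\cup\{l\}}$ for $l\notin D$. This gives the other claims. \eop

Fix such a $\ph$ and view it as a linear form on $\bigwedge^2V$, resp.\ $S^2V$. Let $f\in N^*$ be any form which agrees with $\ph$ on $W$. The forms $f$ obtained in this way are dense in $N^*$. We have
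\[
W^f=Q_f\oplus V_Z\oplus W,\qquad\text{where}\quad Q_f=\{X\in Q\mid f([X,W])=0\}.
\]
Every $X\in Q_f$ satisfies
\begin{equation}
\ph(Xv_j,v_l)+\ph(v_j,Xv_l)=0\qquad(j\sim l),\label{ed}
\end{equation}
and in types $\ty B,\ty D$ these equations define $Q_f$. For an odd block $C$ with base $D$, define $X_C\in Q$ by
\[
X_Cv_l=\ph(u_D,v_l)\,u_D\quad(l\in C),\qquad\quad X_Cv_l=0\quad(l\notin C).
\]

\st{LEMMA 2.7}
\begin{itemize}
\item[(a)] The $X_C$ form a basis of $Q_f$. In particular $\dim Q_f=c$.
\item[(b)] If $X\in Q$ satisfies (\ref{ed}) for all edges with $j,l\le p$, then $X$ agrees on $v_1,\dots,v_p$ with a linear combination of the $X_C$.
\end{itemize}

\pf We check (\ref{ed}) for $X_C$. If $j,l\in C$, the two terms cancel since $\ph$ is alternating. If $j\in C$ and $l\notin C$, then $l\in D$ and $\ph(u_D,v_l)=0$. If $j,l\notin C$, both terms vanish. So $X_C\in Q_f$. The least $j$ with $X_Cv_j\ne0$ is the smallest vertex of $C$. Hence the $X_C$ are linearly independent, by Lemma 2.5(c).

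Let $X$ be as in (b), and suppose that $j\le p$ is the least index with $Xv_j\ne0$. Then $Xv_j\in V_{D_j}$, and (\ref{ed}) gives $\ph(Xv_j,v_l)=0$ for all $l\in M_j$. By Lemmas 2.5(b) and 2.6, $\ph$ is alternating, $M_j=D_j$ has odd cardinality, and $Xv_j\in ku_{D_j}$. So $j$ is the smallest vertex of an odd block $C$. After subtracting a multiple of $X_C$ we may assume that $X$ kills $v_1,\dots,v_j$. Repeating this proves (b), and the case $p=n$ completes (a). \eop

{\it Proof of Theorem 2.3.} Let $C$ be an odd block with base $D$, and let $Y\subset I$ be both a lower set and a clique. If $Y\cap C=\emptyset$, then $X_CV_Y=0$. If $Y\cap C\neq\emptyset$, then $D\subset Y\subset D\cup C$. Since $\ph(u_D,V_D)=0$, we then have
\begin{equation}
X_Cv=\ph(u_D,v)\,u_D\qquad\text{for all }v\in V_Y.\label{tr}
\end{equation}
First let $Y=D'$ be the base of an odd block $C'$, as Lemma 2.5(d) permits. In both cases $X_Cu_{D'}=0$, because in the second case $u_D\in V_{D'}$ and so $\ph(u_D,u_{D'})=0$. Hence $X_CX_{C'}=0$, and $Q_f$ is commutative.

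Next let $Y=Z$. Put $y_C=f(u_D)u_D\in V_Z$ if $C$ meets $Z$, and $y_C=0$ otherwise. By (\ref{tr}),
\[
f([X_C,v])=\ph(y_C,v)=f([y_C,v])\qquad(v\in V_Z).
\]
By the previous paragraph, $X_C-y_C$ commutes with every $X_{C'}$. It also lies in $W^f$. Consequently
\begin{equation}
X_C-y_C\in(W^f)^f=W+N(f).\label{rad}
\end{equation}
Now $W^f$ is spanned by $V_Z$, $W$ and the $X_C-y_C$. So the rank of $B_f$ on $W^f$ equals the rank of $\ph$ on $V_Z$, which is $2\lfloor z/2\rfloor$. Lemmas 1.2 and 2.7 give
\[
\rank B_f=2\Big(\sum d_j-c\Big)+2\lfloor z/2\rfloor .
\]
This holds on a dense subset of $N^*$. So all our forms $f$ are regular, and the theorem follows. \eop

\sect{3. CP'S IN ROOT SUBALGEBRAS OF\\ CLASSICAL LIE ALGEBRAS}

We keep the notation of section 2. By Theorem 2.3, the dimension required of a CP is
\begin{equation}
\tfrac12(\dim N+i(N))=\dim W+c+\lceil z/2\rceil .\label{mg}
\end{equation}
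Call an odd block {\it thin} if its base is a single vertex and the subgraph of $\Gamma$ induced on the block is a tree.

\st{THEOREM 3.1} Let $N$ be a root subalgebra of a classical simple Lie algebra. In types $\ty A$ and $\ty C$, $W$ is a CP-ideal of $N$. In types $\ty B$ and $\ty D$ these statements are equivalent:
\begin{itemize}
\item[(1)] $N$ has a CP.
\item[(2)] $z\le2$ and $F(N)$ is commutative.
\item[(3)] $z\le2$ and every odd block is thin.
\end{itemize}

In the next two lemmas $L$ is of type $\ty B$ or $\ty D$.

\st{LEMMA 3.2}
\begin{itemize}
\item[(a)] If $C$ is an odd block with base $D$, then $\e_i-\e_l$ is a root of $F(N)$ for all $i\in D$, $l\in C$.
\item[(b)] Let $l\in I$, and let $w\in V_{M_l}$ satisfy $\ph(w,V_{D_l})=0$. If $v_m$ occurs in $w$, then $\e_m+\e_l$ is a root of $F(N)$.
\end{itemize}

\pf (a) By (\ref{rad}), $X_C$ is the $Q$-component of an element of $N(f)$. Its $(i,l)$ entry is nonzero by Lemma 2.6.

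(b) For $a\in W$ define $\lambda_a\in Q^*$ by $\lambda_a(X)=f([X,a])$. Take $a=w\wedge v_l\in W$. Since $Xv_l\in V_{D_l}$, we have $\lambda_a(X)=\ph(Xw,v_l)$. This depends only on $Xv_1,\dots,Xv_{l-1}$.

Let $W'$ be spanned by the $v_i\wedge v_j$ with $i\sim j$ and $i,j<l$. Suppose that $\lambda_b(X)=0$ for all $b\in W'$. By Lemma 2.7(b), $X$ agrees on $v_1,\dots,v_{l-1}$ with some $X'\in Q_f$. Then $\lambda_a(X)=\lambda_a(X')=0$. It follows that $\lambda_a=\lambda_b$ for some $b\in W'$. As $W$ commutes with $V_Z\oplus W$, we get $a-b\in N(f)$. The vector $v_m\wedge v_l$ occurs in $a-b$. \eop

\st{LEMMA 3.3} If $F(N)$ is commutative, then every odd block is thin.

\pf Let $C$ be an odd block with base $D$ and smallest vertex $j$. Then $M_j=D_j=D$. Lemma 3.2, with $l=j$ and $w=u_D$, shows that $\e_i\pm\e_j$ are roots of $F(N)$ for all $i\in D$. For $i\ne i'$ the sum of $\e_i-\e_j$ and $\e_{i'}+\e_j$ is a root. Hence {\it every odd block has a base with one element}.

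Write $D=\{i\}$ and suppose that $C$ contains a cycle. Let $l$ be the smallest vertex of $C$ having at least two smaller neighbours in $C$. (The largest vertex of a cycle has two.) Then the vertices of $C$ smaller than $l$ induce a forest. By Lemma 2.5 we have $i\in D_l\cap M_l$, so $|M_l|\ge3$. Clearly $M_l\setminus\{i\}\subset C$. Also $D_l\setminus\{i\}\subset C$, by (\ref{cl}) applied to a neighbour of $l$ in $C$. There are two cases.

(i) $d_l\le2$. There is a $w\in V_{M_l}\setminus kv_i$ with $\ph(w,V_{D_l})=0$. Indeed, if $d_l=1$, the solutions form a space of dimension at least two. If $D_l=\{i,h\}$, there is a nonzero solution, and $v_i$ is not a solution because $\ph(v_i,v_h)\ne0$. By Lemma 3.2, $F(N)$ has the roots $\e_i-\e_l$ and $\e_m+\e_l$ for some $m\ne i$. Their sum is a root, a contradiction.

(ii) $d_l\ge3$. Take two-element subsets $\{h,h'\}\subset D_l\setminus\{i\}$ and $\{m,m'\}\subset M_l\setminus\{i\}$. By (\ref{cl}), each of $h,h'$ is equal or adjacent to each of $m,m'$. If the two subsets were different, our forest would contain a triangle or a 4-cycle. So they coincide for every choice, which forces $D_l=M_l$ and $d_l=3$. By Lemma 2.5(c) there is an odd block whose base has three elements, again a contradiction. \eop

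{\it Proof of Theorem 3.1.} In types $\ty A$ and $\ty C$ we have $c=z=0$, and the assertion follows from (\ref{mg}). Let $L$ be of type $\ty B$ or $\ty D$.

(1) $\Rightarrow$ (2). By Lemma 1.1, $F(N)$ is commutative and there is a CP of the form $N_R$ with $R\subset S$. By Lemma 3.3, $d_j=1$ for each of the $c$ smallest vertices $j$ of the odd blocks. For any other $j$, the matrix $(\ph(v_i,v_l))_{i\in D_j,\,l\in M_j}$ has rank $d_j$. A nonzero term of a maximal minor gives an injection $\pi_j:D_j\to M_j$, and $\pi_j(i)\ne i$ since $\ph$ is alternating. We obtain $\sum d_j-c$ pairwise disjoint subsets
\[
\{\e_i-\e_j,\ \e_{\pi_j(i)}+\e_j\}\subset S.
\]
In each of them the sum of the two elements is a root, so $R$ omits at least one of the two. Moreover $R$ contains at most one short root. Hence $|R|\le\dim W+c+1$, and (\ref{mg}) gives $z\le2$.

(2) $\Rightarrow$ (3) is Lemma 3.3.

(3) $\Rightarrow$ (1). Denote the base of an odd block $C$ by $\{i_C\}$. A base is a lower set, so $i_C$ is $\prec$-minimal, whereas no vertex of an odd block is minimal. Distinct odd blocks $C,C'$ are disjoint. This is clear if $i_C=i_{C'}$. Otherwise a common vertex would be adjacent to $i_{C'}$ by Lemma 2.5(d), and the minimal vertex $i_{C'}$ would lie in $C$. Let $R$ consist of the following roots:
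\begin{itemize}
\item $\e_l+\e_m$, for every edge $l\sim m$ not contained in an odd block;
\item $\e_{i_C}-\e_l$, for every odd block $C$ and every $l\in C$;
\item if $Z\ne\emptyset$, one root $\e_h$ with $h$ minimal in $Z$, and hence in $I$.
\end{itemize}
For each odd block $C$ we have removed $|C|-1$ roots of $W$ and added $|C|$ others. As $z\le2$, we get $|R|=\dim W+c+\lceil z/2\rceil$.

Since $R$ has at most one short root, two of its elements can add up to a root only if some $\e_l$ occurs in them with opposite signs. Then $l$ lies in an odd block $C$. The neighbours of $l$ are in $C\cup\{i_C\}$ and $l$ is not minimal, so the only roots of $R$ involving $\e_l$ are $\e_{i_C}\pm\e_l$. Their sum $2\e_{i_C}$ is not a root. Thus $N_R$ is commutative, and it is a CP by (\ref{mg}). \eop

\st{EXAMPLES 3.4}
\begin{itemize}
\item[(1)] Let $S=\Delta^+$ in type $\ty B_n$ or $\ty D_n$. Then $\prec$ is a total order, $\Gamma$ is complete, the blocks are the sets $\{j,\dots,n\}$, and $c=\lfloor n/2\rfloor$. We find $i(N)=n$, resp.\ $2\lfloor n/2\rfloor$, in agreement with [EO, Table 1].
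\item[(2)] Let $G$ be any simple graph on $\{2,\dots,n\}$, with $e$ edges and $s$ components. In type $\ty D_n$, let $S$ consist of the $\e_1\pm\e_l$ ($l\ge2$) and the $\e_l+\e_m$ with $lm$ an edge of $G$. The odd blocks are the components of $G$. So $i(N)=e+2s$, and $N$ has a CP if and only if $G$ is a forest.
\item[(3)] In type $\ty B_n$, let $S$ consist of all $\e_i$ and all $\e_i+\e_j$. This is the algebra $V\oplus\bigwedge^2V$ of [EO, Examples 3.1]. Here $c=0$ and $z=n$. For even $n\ge4$ we have $F(N)=\bigwedge^2V$, which is commutative, but there is no CP.
\end{itemize}

\sect{4. CP'S IN IDEALS OF A BOREL SUBALGEBRA}

Now let $L$ be any simple Lie algebra, with highest root $\theta$. We order the positive roots coefficientwise. The ideals of $B$ contained in $[B,B]$ are the $N_S$ with $S$ an upper set of $\Delta^+$.

The Kostant cascade $K$ consists of $\theta$, the highest roots of the irreducible components of the root system orthogonal to $\theta$, and so on. Each $\beta\in K$ is thus the highest root of an irreducible subsystem. Let $H_\beta$ be the set of positive roots of that subsystem which are not orthogonal to $\beta$. We use the following standard facts; see [J, section 2], [K].
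\begin{itemize}
\item The roots of $K$ are mutually orthogonal, and $\Delta^+$ is the disjoint union of the $H_\beta$.
\item If $\al\in H_\beta\setminus\{\beta\}$, then $\al':=\beta-\al$ also lies in $H_\beta\setminus\{\beta\}$.
\item If two positive roots have sum $\beta\in K$, then both lie in $H_\beta$.
\end{itemize}
So $\Delta^+\setminus K$ is divided into two-element sets $\{\al,\al'\}$, which we call {\it pairs}. Two positive roots have their sum in $K$ precisely when they form a pair. For an upper set $S$, let $U$ be the set of its {\it unpaired} roots, i.e.\ those which belong to no pair contained in $S$. Note that $S\cap K\subset U$. Let $\overline U\subset S$ be the upper set generated by $U$.

\st{PROPOSITION 4.1} Let $S$ be an upper set and $N=N_S$.
\begin{itemize}
\item[(1)] $i(N)=|U|$. In particular, $N$ is commutative if and only if $S$ contains no pair.
\item[(2)] $F(N)=N_{\overline U}$. So $F(N)$ is commutative if and only if $\overline U$ contains no pair.
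\item[(3)] $N$ has a CP if and only if there is an upper set $R$, with $U\subset R\subset S$, which contains exactly one root of each pair in $S$. For such an $R$, $N_R$ is a CP-ideal.
\end{itemize}

\pf We use the open coadjoint orbit of Joseph and Kostant, as is done for nilradicals in [J] and [P2]. Let $f_0\in[B,B]^*$ be nonzero on $L_\beta$ for $\beta\in K$ and zero on the other root spaces. For $\al\notin K$, the space $L_\al\cdot f_0$ is the line dual to $L_{\al'}$. Applying the Cartan subalgebra to $f_0$ gives the span of the lines dual to the $L_\beta$, $\beta\in K$. So the orbit of $f_0$ under the Borel subgroup is open. Hence the orbit of $f=f_0|_N$ is dense in $N^*$, and $f$ is regular.

We have $B_f(L_\al,L_\gamma)\ne0$ exactly when $\{\al,\gamma\}$ is a pair. So $N(f)=\bigoplus_{\al\in U}L_\al$, which proves (1).

The smallest $B$-stable subspace containing $N(f)$ is $N_{\overline U}$, whence $N_{\overline U}\subset F(N)$. Conversely, $N(g)\subset N_{\overline U}$ for all $g$ in the dense orbit. This extends to all regular $g$, because $g\mapsto N(g)$ is a morphism from the regular set to a Grassmannian. This proves (2).

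By Lemma 1.1 and (1), $N$ has a CP if and only if some upper set $R\subset S$ contains no pair and has $\frac12(|S|+|U|)$ elements. This is the condition in (3). \eop

Part (b) of the next lemma adapts an argument used for nilradicals in [P1, section 3].

\st{LEMMA 4.2} Let $S$ be an upper set. Each of the following conditions implies that $N_S$ has a CP:
\begin{itemize}
\item[(a)] $\overline U$ contains no pair, and every pair in $S$ has sum $\theta$;
\item[(b)] some simple root has coefficient $1$ in $\theta$ and in every root of $U$.
\end{itemize}

\pf (a) Let $R$ be maximal among the upper sets between $\overline U$ and $S$ which contain no pair. Suppose that some pair in $S$ is disjoint from $R$, and let $\al$ be maximal among the members of all such pairs. Suppose $\gamma>\al$ and $\gamma\notin R$. Then $\gamma\in S\setminus U$, so $\{\gamma,\gamma'\}\subset S$ and $\gamma'=\theta-\gamma<\theta-\al=\al'$. Since $\al'\notin R$, also $\gamma'\notin R$, against the choice of $\al$. Hence $R\cup\{\al\}$ is an upper set. It contains no pair, which contradicts the maximality of $R$. Now apply Proposition 4.1(3).

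(b) Let $R$ be the set of roots of $S$ in which this simple root has coefficient $1$. It is an upper set containing $U$. The sum of a pair in $S$ lies in $S\cap K\subset U$, so exactly one of its members is in $R$. \eop

\st{THEOREM 4.3} Let $L$ be exceptional and let $N=N_S$ be an ideal of $B$. Then $N$ has a CP if and only if $F(N)$ is commutative and none of the following holds:
\begin{itemize}
\item[(i)] $L$ is of type $\ty F_4$ and $0121\in S$;
\item[(ii)] $L$ is of type $\ty E_8$ and $11232210\in S$;
\item[(iii)] $L$ is of type $\ty E_7$, $\al_5+\al_6\in S$ and $\al_6+\al_7\notin S$.
\end{itemize}

\pf Table 1 is obtained from the lists of roots in [B]. The root $\mu$ comes from halving the coefficients of $\theta$ and rounding down; its use is taken from [P1, 2.1].

\begin{center}\small
\begin{tabular}{|c|c|c|l|c|c|}
\hline
 & $\theta$ & $\beta\in K$ & other roots of $K$ & $\mu$ & $\mu'=\theta-\mu$\\
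\hline
$\ty G_2$ & 32 & -- & $\al_1$ & 11 & 21\\
$\ty F_4$ & 2342 & 0122 & $0120,\ \al_2$ & 1121 & 1221\\
$\ty E_6$ & 122321 & 101111 & $001110,\ \al_4$ & 011110 & 111211\\
$\ty E_7$ & 2234321 & 0112221 & $0112100,\ \al_2,\al_3,\al_5,\al_7$ & 1112110 & 1122211\\
$\ty E_8$ & 23465432 & 22343210 & $01122210,\ 01121000,$ & 11232211 & 12233221\\
 & & & $\al_2,\al_3,\al_5,\al_7$ & & \\
\hline
\end{tabular}\\[8pt]
{\bf Table 1}
\end{center}

Since $\mu\le\mu'$, we have:
\begin{equation}
\text{an upper set without pairs contains no root $\le\mu$.}\label{mu}
\end{equation}
In type $\ty E_7$ put $\xi=(\al_6+\al_7)'=0112210$ and $\eta=(\al_5+\al_6)'=0112111$. The roots $1112210\ge\xi$ and $1122111\ge\eta$ have sum $\theta$. Therefore:
\begin{equation}
\text{an upper set containing $\xi$ and $\eta$ contains a pair.}\label{xi}
\end{equation}

$\Rightarrow$: By Lemma 1.1, $F(N)$ is commutative. Let $R$ be as in Proposition 4.1(3). For every $\al\in S\setminus K$, it contains $\al$ or $\al'$.

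Put $\gamma=0121$ in type $\ty F_4$ and $\gamma=11232210$ in type $\ty E_8$. Then $\gamma'=\beta-\gamma$ is $0001$, resp.\ $11111000$. Both $\gamma$ and $\gamma'$ are $\le\mu$. By (\ref{mu}) neither is in $R$, so $\gamma\notin S$. This excludes (i) and (ii).

Suppose that (iii) holds. Then $\xi\ge\al_5+\al_6$ lies in $S$ and is unpaired, so $\xi\in R$. As $\al_5+\al_6\le\mu$ is not in $R$, its partner $\eta$ is in $R$. This contradicts (\ref{xi}).

$\Leftarrow$: By Proposition 4.1(2), $\overline U$ contains no pair. Since $S\cap K\subset\overline U$, statement (\ref{mu}) and Table 1 show that $S\cap K$ is contained in $\{\theta\}$ in type $\ty G_2$, in $\{\theta,\beta,\al_7\}$ in type $\ty E_7$, and in $\{\theta,\beta\}$ in the other types. So every pair in $S$ has sum $\theta$ or $\beta$. If no pair in $S$ has sum $\beta$, Lemma 4.2(a) gives a CP. This settles $\ty G_2$. In the other types we may now assume that $S$ contains a pair $\{\delta,\delta'\}$ with $\delta+\delta'=\beta$.

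{\it Type $\ty F_4$.} The pair is $\{0121,0001\}$ or $\{0111,0011\}$. Either way $0121\in S$, which is excluded.

{\it Type $\ty E_8$.} The roots $\delta,\delta'$ lie in the subsystem $\ty E_7$, and $\beta$ has height $17$. So one of them has height at most $8$. By [B, Planche VI], every positive root of $\ty E_7$ of height at most $8$ is $\le1123221$. Hence $11232210\in S$, which is excluded.

{\it Type $\ty E_6$.} Suppose $\al_1\in S$. Then $S$ contains all roots in which $\al_1$ has coefficient $1$, and $\al_1$ has coefficient $1$ in $\theta$ and $\beta$. So a root of $S$ with coefficient $0$ is not in $K$, and its partner has coefficient $1$ and lies in $S$. Thus Lemma 4.2(b) applies. The same argument works if $\al_6\in S$.

Suppose $\al_1,\al_6\notin S$. The supports of $\delta$ and $\delta'$ are complementary segments of the path $\al_1,\al_3,\al_4,\al_5,\al_6$. Hence $S$ contains $101110=\al_6'$ and $001111=\al_1'$, and both are unpaired. Then $\overline U$ contains $111110$ and $011211$, whose sum is $\theta$. This is a contradiction.

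{\it Type $\ty E_7$.} Suppose $\al_6+\al_7\in S$. Then $S$ contains every root, except possibly $\al_7$, in which $\al_7$ has coefficient $1$. This coefficient is $1$ in $\theta$, $\beta$ and $\al_7$. So a root of $S$ with coefficient $0$ is not in $K$. Its partner has coefficient $1$ and differs from $\al_7\in K$, so it lies in $S$. Again Lemma 4.2(b) applies.

Suppose $\al_6+\al_7\notin S$. Then $\al_6\notin S$, and $\al_5+\al_6\notin S$ because (iii) is excluded. The set $H_\beta\setminus\{\beta\}$ consists of the roots supported on $\al_2,\dots,\al_7$ in which $\al_6$ has coefficient $1$. Exactly one of $\delta,\delta'$ involves $\al_7$, say $\delta'$. Then $\delta'\ge\al_6+\al_7$. Also $\delta\ge\al_5+\al_6$, since $\delta\ne\al_6$ and its support is connected. Subtracting from $\beta$ gives $\delta\le\xi$ and $\delta'\le\eta$. So $\xi$ and $\eta$ lie in $S$, and both are unpaired. By (\ref{xi}), $\overline U$ contains a pair, a contradiction. \eop

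\st{EXAMPLES 4.4}
\begin{itemize}
\item[(1)] In type $\ty F_4$, resp.\ $\ty E_8$, let $S$ consist of the positive roots involving $\al_4$, resp.\ $\al_1$. Then $U=\overline U$ consists of the roots in which this simple root has coefficient $2$. So $F(N)$ is commutative, while (i), resp.\ (ii), holds.
\item[(2)] In type $\ty E_7$, let $S$ be the upper set generated by $\al_5+\al_6$. Then $U$ consists of $\xi$, $0112211$ and the roots in which $\al_6$ has coefficient $2$. In all of these $\al_5$ has coefficient at least $2$, and its coefficient in $\theta$ is $3$. So $F(N)$ is commutative, but $N$ has no CP. Yet $N$ has codimension two in the nilradical formed by the roots involving $\al_6$, and that nilradical has a CP by Lemma 4.2(b).
\item[(3)] In types $\ty F_4$ and $\ty E_8$, the only nonzero nilradical with a CP is the Heisenberg algebra $N_{H_\theta}$ [P1]. There are larger ideals with a CP. For $S=H_\theta\cup\{\beta\}$ we have $U=\{\theta,\beta\}$, so $\overline U$ is contained in the set $U$ of example (1), and Lemma 4.2(a) applies.
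\end{itemize}

\sect{REFERENCES}
{\small
\begin{itemize}
\item[{[B]}] N. Bourbaki, {\it Groupes et alg\`ebres de Lie}, Chapitres 4, 5 et 6, Hermann, Paris, 1968.
\item[{[C]}] V. E. Coll, Jr., A combinatorial index formula for type C Lie poset algebras of arbitrary height, arXiv:2612.06536.
\item[{[CMR]}] V. E. Coll, Jr., N. W. Mayers and N. V. Russoniello, The index of nilpotent Lie poset algebras, {\it Linear Algebra Appl.} 605 (2020), 118--129.
\item[{[EO]}] A. G. Elashvili and A. I. Ooms, On commutative polarizations, {\it J. Algebra} 264 (2003), 129--154.
\item[{[J]}] A. Joseph, A preparation theorem for the prime spectrum of a semisimple Lie algebra, {\it J. Algebra} 48 (1977), 241--289.
\item[{[K]}] B. Kostant, The cascade of orthogonal roots and the coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie group, {\it Mosc. Math. J.} 12 (2012), 605--620.
\item[{[MR]}] N. Mayers and N. Russoniello, Contact Lie poset algebras of types B, C, and D, arXiv:2403.00958.
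\item[{[O]}] A. I. Ooms, On certain maximal subfields in the quotient division ring of an enveloping algebra, {\it J. Algebra} 230 (2000), 694--712.
\item[{[P1]}] D. I. Panyushev, Commutative polarisations and the Kostant cascade, arXiv:2108.07750.
\item[{[P2]}] D. I. Panyushev, The Frobenius semiradical, generic stabilisers, and Poisson centre for nilradicals, arXiv:2310.18945.
\item[{[R]}] M. Ra\"\i s, L'indice des produits semi-directs $E\times_\rho\mathfrak g$, {\it C. R. Acad. Sci. Paris S\'er. A} 287 (1978), 195--197.
\end{itemize}}

\end{document}
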